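\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{preprob}[theorem]{Problem}
\newenvironment{prob}{\begin{preprob}\rm}{\end{preprob}}
\newenvironment{pf}{\par\medskip\noindent\textbf{Proof}\ }{\hfill$\Box$\par\medskip}

\renewcommand{\wr}{\mathbin{\mathrm{wr}}}
\newcommand{\cart}{\mathbin{\square}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title{Primitive groups, non-synchronizing ranks\\ and maps of rank $n-5$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A permutation group $G$ of degree $n$ \emph{synchronizes} a transformation $f$ if some element of the semigroup $\langle G,f\rangle$ is constant. The rank of a non-permutation which $G$ fails to synchronize is a \emph{non-synchronizing rank} of $G$. Ara\'ujo, Bentz, Cameron, Royle and Schaefer found primitive groups with about $\sqrt n$ non-synchronizing ranks, and asked whether the number is always $o(n)$. They also proved that such a rank is at most $n-5$.

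We first answer their question in the negative. There are primitive groups with at least $(1/36+o(1))n$ non-synchronizing ranks, and primitive groups for which every integer from $18$ up to a fixed proportion of $n$ is such a rank.

We then prove that a primitive group synchronizes every non-permutation of rank at least $n-5$. Here $5$ cannot be replaced by $6$. The proof is a short piece of linear algebra, and covers the known cases as well. Finally, a primitive group whose least non-trivial subdegree is $k_0$ synchronizes every non-permutation of rank at least $n-1-k_0/3$. The conjecture that all ranks strictly between $n/2$ and $n$ are synchronized remains open.
\end{abstract}

\section{Introduction}

Let $G$ be a permutation group on a set $\Omega$ of size $n$, and let $f:\Omega\to\Omega$ be a map, written on the right. The \emph{rank} of $f$ is $|\Omega f|$, and its \emph{kernel classes} are the inverse images of the points of $\Omega f$. The map is \emph{singular} if its rank is less than $n$, and \emph{uniform} if its kernel classes have equal size. If $\langle G,f\rangle$ contains a constant map then $G$ \emph{synchronizes} $f$. A singular map which $G$ does not synchronize is a \emph{witness} for $G$, and its rank is a \emph{non-synchronizing rank} of $G$. The group is \emph{synchronizing} if it has no witness.

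It was conjectured in \cite{abc} that all witnesses for primitive groups are uniform. Ara\'ujo, Bentz, Cameron, Royle and Schaefer \cite{abcrs} disproved this. They constructed primitive groups with about $\sqrt n$ non-synchronizing ranks, observed that an imprimitive group has at least $(3/4-o(1))n$, and asked whether a primitive group has only $o(n)$. We prove three main theorems. The first shows that the right order of magnitude is $n$.

\begin{theorem}\label{t:many}
\begin{enumerate}
\item[(a)] The primitive group $(S_3\wr S_2)\wr S_m$ of degree $n=9^m$ has at least $(1/36+o(1))n$ non-synchronizing ranks.
\item[(b)] Let $M=96\cdot2^a$ with $a\ge0$. For the primitive group $S_4\wr C_M$ of degree $n=4^M$, every integer $\rho$ with $18\le\rho\le2^{-40}n$ is a non-synchronizing rank.
\item[(c)] The ratios $\rho/n$, where $\rho$ is the rank of a non-uniform witness for a primitive group of degree $n$, come arbitrarily close to every point of $[0,1/3]$.
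\end{enumerate}
\end{theorem}

Wreath products always have their product action. The rank of a uniform map divides $n$, so almost all the ranks in (a) and (b) belong only to non-uniform maps. The proof is in Section~\ref{s:many}. There we also show that a linear number of ranks occurs in the wreath products of \emph{every} non-synchronizing primitive group.

The second theorem concerns maps of large rank.

\begin{theorem}\label{t:five}
A primitive group of degree $n$ synchronizes every singular map of rank at least $n-5$.
\end{theorem}

The group $S_3\wr S_2$ of degree $9$ has a witness of rank $3$, so the constant $5$ is best possible in a statement covering all degrees. The proof, in Section~\ref{s:five}, needs no computation and no division into kernel types.

The third theorem goes further for groups without small subdegrees. A \emph{non-trivial subdegree} is the size of an orbit of a point stabiliser $G_\alpha$ on $\Omega\setminus\{\alpha\}$.

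\begin{theorem}\label{t:sub}
A primitive group of degree $n$ with least non-trivial subdegree $k_0$ synchronizes every singular map of rank at least $n-1-k_0/3$.
\end{theorem}

These questions come from automata theory. The letters of a finite automaton act as maps on its states, and the automaton has a reset word exactly when these maps generate a constant. We refer to \cite{acs,survey} for the background.

Theorem~\ref{t:five} was proved for rank $n-1$ by Rystsov \cite{rystsov}, for rank $n-2$ by Ara\'ujo and Cameron \cite{ac}, and for ranks $n-3$ and $n-4$ in \cite{abcrs}, by a long case analysis together with computation. Section~4.4 of \cite{acs} records that this left a gap of one. Linear methods were brought to synchronizing groups by Arnold and Steinberg \cite{as}. Roberson \cite{roberson} used an eigenspace to show that the singular endomorphisms of a primitive strongly regular graph are colourings.

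Roberson's theorem settles the case of permutation rank $3$, for which \cite{abcrs} had obtained the range $n-(1+\sqrt{n-1}/12)$. Theorem~\ref{t:sub} extends that earlier bound to all primitive groups. Its proof, in Section~\ref{s:sub}, refines a double count of Spiga and Verret \cite{sv}.

It is conjectured in \cite{abcrs} that a primitive group has no witness of rank greater than $n/2$. We neither prove nor disprove this. The last section lists what is left open.

\section{Graphs, cliques and colour classes}\label{s:graphs}

Graphs are finite and simple. For a transformation semigroup $S$ on $\Omega$, the graph $\Gr(S)$ joins two points when no element of $S$ identifies them. We use the following standard result.

\begin{theorem}[\cite{ck}; see {\cite[Theorem 2.1]{abcrs}}]\label{t:gr}
We have $S\le\End(\Gr(S))$. The clique number and the chromatic number of $\Gr(S)$ both equal the least rank of an element of $S$.
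\end{theorem}

Conversely, a graph with an edge has no constant endomorphism. So every singular endomorphism of a non-null $G$-invariant graph is a witness for $G$.

Suppose that $\Gamma$ is vertex-transitive on $n$ vertices, with clique number and chromatic number $r$. By a \emph{colour class} we mean a class of some proper $r$-colouring of $\Gamma$. Each colour class meets each $r$-clique exactly once. Since all vertices lie in the same number of $r$-cliques, each colour class has size $n/r$ (compare \cite{neumann}). An endomorphism maps every $r$-clique bijectively onto an $r$-clique.

The next lemma is a form of the observation on quasiorders in \cite[Section 4.2]{abcrs}.

\begin{lemma}\label{l:sep}
Let $G$ be primitive on $\Omega$, and let $\mathcal B$ be a non-empty $G$-invariant family of non-empty proper subsets of $\Omega$. For any distinct $x,y\in\Omega$, some member of $\mathcal B$ contains $x$ but not $y$.
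\end{lemma}

\begin{pf}
Every point lies in the same number of members. So if all members through $x$ contain $y$, then $x$ and $y$ lie in the same members. Lying in the same members is a $G$-invariant equivalence relation. It is not universal, so it is equality.
\end{pf}

We also recall that if $H$ is primitive and not regular, and $T$ is transitive, then $H\wr T$ is primitive \cite[Lemma 2.7A]{dm}.

\section{Groups with many non-synchronizing ranks}\label{s:many}

The \emph{co-normal product} $X\vee Y$ has vertex set $V(X)\times V(Y)$, with two pairs adjacent when they are adjacent in at least one coordinate. Write $X^{\vee m}$ for the product of $m$ copies of $X$, where $X^{\vee0}$ is a single vertex. This graph admits $\Aut(X)\wr S_m$.

The idea of the construction is as follows. Once one factor has been collapsed onto a clique, the other factors can be treated differently over different vertices of that clique.

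\subsection{A branching construction}

In this subsection $X$ is a vertex-transitive graph on $N$ vertices, with clique number and chromatic number $r$, where $2\le r<N$. Fix an $r$-clique $C$ and a homomorphism $\gamma$ from $X$ onto $C$.

\begin{lemma}\label{l:branch}
Let $Y$ be a graph, and let $f_z\in\End(Y)$ for each $z\in C$. Then
\[(x,y)\mapsto(x\gamma,\;yf_{x\gamma})\]
is an endomorphism of $X\vee Y$, whose rank is the sum of the ranks of the $f_z$. It is non-uniform if some $f_z$ is the identity and another is singular.
\end{lemma}

\begin{pf}
Let $(x,y)$ and $(x',y')$ be adjacent. If $x\gamma\ne x'\gamma$, their images are adjacent in the first coordinate. If $x\gamma=x'\gamma=z$, then $x$ and $x'$ are not adjacent. So $y$ and $y'$ are adjacent, and hence so are $yf_z$ and $y'f_z$.

The kernel classes are the sets $z\gamma^{-1}\times F$, with $F$ a kernel class of $f_z$. Since $|z\gamma^{-1}|=N/r$, the remaining claims follow.
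\end{pf}

Iterating the lemma gives a tree of choices, governed by Kraft's condition for prefix codes.

\begin{prop}\label{p:kraft}
Suppose that $\sum_{j=1}^p r^{a_j}=r^m$, with integers $a_j\ge0$, and that $X^{\vee a_j}$ has an endomorphism of rank $\rho_j$ for each $j$. Then $X^{\vee m}$ has an endomorphism of rank $\sum_j\rho_j$.
\end{prop}

\begin{pf}
We use induction on $m$, the case $p=1$ being trivial. If $p>1$, all $a_j$ are at most $m-1$. List the numbers $r^{a_j}$ in non-increasing order. Each divides $r^{m-1}$ and all its predecessors, so the partial sums pass through every multiple of $r^{m-1}$ up to $r^m$. The list therefore splits into $r$ parts, each with sum $r^{m-1}$. By induction each part gives an endomorphism of $X^{\vee(m-1)}$, and Lemma~\ref{l:branch} combines them.
\end{pf}

Put $\delta_i=N^i-r^i$. Take $b_i$ copies of the identity of $X^{\vee i}$ for each $i\ge1$, and make up the sum in Proposition~\ref{p:kraft} with copies of $X^{\vee0}$. This shows that
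\begin{equation}\label{e:ranks}
r^m+\sum_{i\ge1}b_i\delta_i\ \text{ is the rank of an endomorphism of $X^{\vee m}$ if }\ \sum_{i\ge1}b_ir^i\le r^m .
\end{equation}

\begin{lemma}\label{l:digits}
We have $N\delta_i<\delta_{i+1}<2N\delta_i$ for $i\ge1$. For $h\ge1$, every multiple of $\delta_1$ in $[0,\delta_h)$ can be written as $\sum_{1\le i<h}b_i\delta_i$, with integers $b_i\ge0$ satisfying $\sum b_ir^i\le2Nr^h$.
\end{lemma}

\begin{pf}
The inequalities follow from $\delta_{i+1}=N\delta_i+(N-r)r^i$ and $\delta_i\ge(N-r)r^{i-1}$. Choose $b_{h-1},\dots,b_1$ greedily. Nothing is left over, as $\delta_1$ divides each $\delta_i$. Each $b_i$ is less than $2N$, and $\sum_{i<h}r^i<r^h$.
\end{pf}

\begin{theorem}\label{t:general}
Let $H$ be a non-synchronizing primitive group of degree $N$, and let $T$ be transitive of degree $m\ge2$. Then the primitive group $H\wr T$, of degree $n=N^m$, has a non-uniform witness. It has at least $\varepsilon n$ non-synchronizing ranks, where $\varepsilon>0$ depends only on $N$.
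\end{theorem}

\begin{pf}
Theorem~\ref{t:gr} gives an $H$-invariant graph $X$ as above. Since $r$ divides $N$, the degree $N$ is composite. So $H$ is not regular, and $H\wr T$ is primitive. Lemma~\ref{l:branch} gives a non-uniform endomorphism of $X^{\vee m}$.

Let $j=\lceil\log_2(2N)\rceil$ and $\varepsilon=N^{-j-1}$. We may assume $m>j$, and we put $h=m-j$. Then $2Nr^h\le r^m$. By (\ref{e:ranks}) and Lemma~\ref{l:digits}, the graph $X^{\vee m}$ has singular endomorphisms of at least $\delta_h/\delta_1\ge N^{h-1}=\varepsilon n$ different ranks.
\end{pf}

\subsection{An exact spectrum}

Let $X=K_3\times K_3$, the graph on $\{0,1,2\}^2$ in which two pairs are adjacent when they differ in both entries. Here $N=9$ and $r=3$. The graph $\Gamma_m=X^{\vee m}$ admits $(S_3\wr S_2)\wr S_m$, so the next theorem contains Theorem~\ref{t:many}(a). The case $m=1$ is well known; see \cite{schaefer}.

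\begin{theorem}\label{t:exact}
The ranks of the endomorphisms of $\Gamma_m$ are exactly the numbers
\[\sum_j9^{a_j}\qquad\text{with integers $a_j\ge0$ such that}\quad\sum_j3^{a_j}=3^m.\]
There are $(1/36+o(1))9^m$ of them, and the largest below $9^m$ is $9^m/3$.
\end{theorem}

For example, the singular endomorphisms of the $81$-vertex graph $\Gamma_2$ have ranks $9$, $15$, $21$ and $27$.

\begin{pf}
All these ranks occur, by Proposition~\ref{p:kraft}. For the converse, view a vertex as a word with $2m$ coordinates, arranged in $m$ blocks of two. A \emph{box} is a set obtained by fixing the values of some coordinates and leaving the others free. A \emph{tile} is a box with exactly one fixed coordinate in each block. An independent set of $X$ lies in a row or a column, so the tiles are precisely the largest independent sets of $\Gamma_m$. They have size $3^m$.

Let $f\in\End(\Gamma_m)$. Every tile belongs to a partition into $3^m$ tiles. The inverse images of these are $3^m$ independent sets covering $9^m$ vertices, so each is a tile. A box contained in a tile is an intersection of tiles, so its inverse image is empty or is again a box contained in a tile. In particular this applies to the kernel classes.

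Let $x$ be a vertex, $F$ its kernel class, and $y=xf$. Let $A$ be the set of blocks in which both coordinates of $F$ are fixed, and put $a=|A|$. Then $|F|=3^{m-a}$. We claim that the translates of $F$ along any coordinate in a block of $A$ are kernel classes.

For each of these $2a$ coordinates $i$, choose a vertex $x_i$ differing from $x$ only in coordinate $i$. Then $x_if\ne y$. Choose a tile $P$ through $y$ uniformly at random. The tile $Pf^{-1}$ passes through $x$, so it contains exactly $a$ of the $x_i$. Hence
\[\sum_i\Pr(x_if\in P)=a.\]
Each term is at most $1/2$, with equality only if $x_if$ and $y$ differ in a single coordinate. So this holds for every $i$.

Fix $i$, and let $L$ be the three-element box containing $y$ and $x_if$. Then $Q=Lf^{-1}$ is a box containing $F$ and $x_i$, and is a union of at most three kernel classes. Suppose that $b$ coordinates are free in $Q$ but fixed in $F$. Changing $x$ in one of them gives $2b$ vertices of $Q\setminus F$. A box containing two of these contains $x$, so they lie in different kernel classes. Thus $b=1$, and $Q$ is the union of $F$ and its two translates along coordinate $i$. A box in $Q$ which meets both translates also meets $F$. So the two translates are the other two kernel classes, proving the claim.

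By repeated use of the claim, the box $R(x)$ obtained from $F$ by freeing all coordinates in the blocks of $A$ is a union of $9^a$ kernel classes, all translates of $F$. Hence $R(x')=R(x)$ for $x'\in R(x)$, and these boxes partition the vertex set. As $|R(x)|=3^{m+a}$, their parameters $a_j$ satisfy $\sum3^{a_j}=3^m$. The rank of $f$ is $\sum9^{a_j}$, as required. If $f$ is singular, then all $a_j<m$, and the rank is at most $3^{m-1}\sum3^{a_j}=9^m/3$. Three terms $a_j=m-1$ give equality.

It remains to count. Put $h=\lfloor m/2\rfloor$ and $q=3^{m-h}$. Consider strings $(b_h,\dots,b_{m-1})$ of digits from $\{0,\dots,8\}$. Write $b_i=u_i+3v_i$ with $u_i,v_i\in\{0,1,2\}$, and put $u=\sum u_i3^{i-h}$ and $v=\sum v_i3^{i-h}$. The strings correspond bijectively to the integer pairs $(u,v)\in[0,q)^2$. So, for any constant $\kappa\ge0$, the number of strings with
\begin{equation}\label{e:triangle}
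\sum_{i=h}^{m-1}b_i3^{i-h}=u+3v\le q-\kappa
\end{equation}
is $(1/6+o(1))q^2$.

For the lower bound take $\kappa=18$. Let $z$ be a multiple of $\delta_1=6$ in $[0,\delta_h)$. By (\ref{e:ranks}) and Lemma~\ref{l:digits}, the number $3^m+z+\sum_{i\ge h}b_i\delta_i$ is a rank for each string satisfying (\ref{e:triangle}). These numbers are distinct, because $\delta_{i+1}>9\delta_i$. There are $(1/6+o(1))q^2\delta_h/6=(1/36+o(1))9^m$ of them.

For the upper bound, let $\rho=\sum9^{a_j}<9^m$ be a rank. Replacing nine terms $9^i$ by one term $9^{i+1}$ decreases $\sum3^{a_j}$. So the base $9$ digits of $\rho$ in positions $h,\dots,m-1$ satisfy (\ref{e:triangle}) with $\kappa=0$. Also $\rho\equiv3^m\pmod 6$, which leaves at most $\lceil9^h/6\rceil$ choices for the other digits. This gives the same estimate.
\end{pf}

\subsection{Consecutive ranks}

To remove the congruence condition, we apply the branching construction to a graph from \cite[Section 3.2]{abcrs}. Let $Y_k$ be the Cartesian product $(K_k\times K_k)\cart(K_k\times K_k)$. It admits $S_k\wr C_4$, where each factor uses two opposite coordinates of the $4$-cycle. Given Latin squares $L_1,L_2$ of order $k$, the map
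\[((x_1,x_2),(y_1,y_2))\mapsto((L_1(x_1,y_1),L_2(x_1,y_1)),(0,0))\]
is an endomorphism of $Y_k$. Its rank is the number of distinct pairs in the superposition of the squares. Taking $L_1=L_2$ shows that $Y_k$ has clique number and chromatic number $k$.

By the theorem of Colbourn, Zhu and Zhang \cite{cz,zz}, for $k\ge7$ the number of pairs takes every value in $[k+2,k^2-2]$. For $k=4$ it takes the values $6$ and $9$; the squares are displayed in \cite{abcrs}.

\paragraph{Proof of Theorem~\ref{t:many}(b)}
Write $G_b=S_4\wr C_b$. If $b$ divides $M$, then $G_M\le G_b\wr C_{M/b}$. For a non-null $G_b$-invariant graph $Y$, the group $G_M$ therefore preserves the categorical power $Y^{M/b}$, where adjacency is required in every coordinate. Projecting to one coordinate, applying an endomorphism of $Y$ and embedding diagonally gives an endomorphism of $Y^{M/b}$ of the same rank. So the non-synchronizing ranks of $G_b$ are non-synchronizing ranks of $G_M$.

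The group $G_{4b}$ preserves $Y_k$ for $k=4^b$. The values $b=2,3,4,6,8$ are available, since $96$ divides $M$. The corresponding intervals $[k+2,k^2-2]$ cover $[18,\,4^{16}-2]$.

Now take $X=Y_4$, so that $N=256$, $r=4$ and $\delta_1=252$. The group $G_{4t}$ preserves $X^{\vee t}$. We claim that, for $t\ge12$, every integer in
\[I_t=[\,4^t+4,\;256^{t-5}\,]\]
is the rank of an endomorphism of this graph.

Put $h=t-5$. An integer in $I_t$ has the form $4^t+z$ with $4\le z<\delta_h$. Write $z=z_0+z_1$, where $4\le z_0\le255$ and $z_1$ is a non-negative multiple of $252$. Write $z_0=2p+5p'$, with $p\ge0$ and $p'\in\{0,1\}$, and expand $z_1=\sum b_i\delta_i$ as in Lemma~\ref{l:digits}. In Proposition~\ref{p:kraft}, use $p$ endomorphisms of $X$ of rank $6$, use $p'$ of rank $9$, and use $b_i$ copies of the identity of $X^{\vee i}$. Since
\[4(p+p')+\sum b_i4^i\le512+512\cdot4^h\le4^t,\]
we can complete the list with copies of $X^{\vee0}$. The resulting rank is $4^t+z$, proving the claim.

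Apply this with $t=12,24,48,\dots,M/4$. The interval $I_{12}$ meets $[18,4^{16}-2]$, and $I_t$ meets $I_{2t}$ for $t\ge12$. The last interval ends at $256^{M/4-5}=2^{-40}n$. \hfill$\Box$

\paragraph{Proof of Theorem~\ref{t:many}(c)}
For $m\ge2$, let $X$ be the graph on $\mathbb Z_3^m$ joining words which differ in at least two places. It admits the primitive group $S_3\wr S_m$. The words with sum zero form a clique, and deleting the last letter is a proper colouring. So $N=3^m$ and $r=N/3$.

Apply Lemma~\ref{l:branch} with $Y=X^{\vee(m-1)}$. Let $i$ of the maps $f_z$ be the identity, where $0<i<r$, and let the others have rank $r^{m-1}$. We obtain a non-uniform endomorphism of $X^{\vee m}$ of rank $\rho=iN^{m-1}+(r-i)r^{m-1}$. With $n=N^m$ we have $0\le\rho/n-i/N\le3^{-m}$. Now let $m\to\infty$. \hfill$\Box$

\section{Maps of rank at least $n-5$}\label{s:five}

Throughout this section and the next, $G$ is primitive on $\Omega$ and $f$ is a witness of rank $n-d$. Let $\Gamma=\Gr(\langle G,f\rangle)$, and let $r$ be its clique number, so that $2\le r<n$. By primitivity $\Gamma$ is connected. Let $D=\Omega\setminus\Omega f$, a set of size $d$. Our aim is to show that $d\ge6$.

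\subsection{An invariant space of functions}

Let $W$ be the space of real functions on $\Omega$ whose sum over every $r$-clique is zero. It is $G$-invariant, and contains $\mathbf 1_P-1/r$ for every colour class $P$. By Lemma~\ref{l:sep}, any two points are distinguished by one of these functions.

For $\psi\in W$, define $\Phi\psi$ by $(\Phi\psi)(x)=\psi(xf)$. Since $f$ maps $r$-cliques bijectively onto $r$-cliques, $\Phi$ is a linear map from $W$ to itself. Its kernel is the space $W_D$ of functions in $W$ which vanish outside $D$. Put
\[c=\dim W_D.\]
The image of $\Phi$ has codimension $c$ in $W$. It lies in the subspace $W'$ of functions in $W$ which are constant on each kernel class of $f$. Since $W$ distinguishes points and $f$ is singular, $W'\ne W$. Hence $c\ge1$.

\begin{lemma}\label{l:cube}
We have $d\le2^{d-c-1}$.
\end{lemma}

\begin{pf}
For $x\in D$, let $v_x$ be the zero-one vector recording which $r$-cliques contain $x$. These $d$ vectors are distinct, by Lemma~\ref{l:sep}. The linear relations among them are exactly the elements of $W_D$, so they span a space of dimension $d-c$. They have the same positive coordinate sum, so their affine span has dimension $d-c-1$. An affine space of dimension $j$ projects injectively onto some $j$ coordinates, and so contains at most $2^j$ zero-one vectors.
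\end{pf}

\subsection{The kernel has dimension at least two}

The next result holds for every value of $d$.

\begin{prop}\label{p:two}
We have $c\ge2$.
\end{prop}

\begin{pf}
Suppose that $c=1$. Then $W'$ has codimension $1$ in $W$.

\medskip\noindent\emph{Step 1: the kernel classes.}
Let $\theta\in W\setminus W'$. Every element of $W$ is a multiple of $\theta$ plus an element of $W'$. As $W$ distinguishes points, we obtain the following.
\begin{itemize}
\item[$(*)$] A function in $W$ which is non-constant on some kernel class is injective on every kernel class.
\end{itemize}
Some colour class $P$ splits a kernel class. Applying $(*)$ to the two-valued function $\mathbf 1_P-1/r$, we see that the non-singleton kernel classes have size $2$, and that $P$ contains exactly one point of each. There are $d$ such classes. We call them \emph{pairs}, and write $K$ for their union.

Put $K_+=K\cap P$ and $K_-=K\setminus P$. By Lemma~\ref{l:sep}, some colour class $P'$ meets a chosen pair only in its point of $K_-$. For some scalar $t$, the function $\mathbf 1_{P'}-t\mathbf 1_P$ is constant on every pair, and the chosen pair shows that $t=-1$. Thus $K_-\subseteq P'$. So both $K_+$ and $K_-$ are independent sets.

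\medskip\noindent\emph{Step 2: reduction to an idempotent.}
Let $\psi$ span $W_D$, and let $B\subseteq D$ be its support. Suppose that $g\in G$ and that $Bg$ contains exactly one point of some pair. Applying $(*)$ to the translate of $\psi$ by $g$ shows that $Bg$ meets all $d$ pairs. Such an element $g$ exists by Lemma~\ref{l:sep}, and $|B|\le d$. Hence $B=D$, and we have:
\begin{itemize}
\item[$(**)$] A translate of $D$ which contains exactly one point of some pair consists of one point from each pair.
\end{itemize}

For $g$ as above, the map $fg$ has the same kernel classes as $f$, and its image $\Omega\setminus Dg$ is a transversal for them. So some power of $fg$ is an idempotent endomorphism with the same kernel classes and image. Replace $f$ by this idempotent, and replace $D$ and $\psi$ by their translates under $g$, keeping $\Gamma$ and $W$. Now $f$ fixes every point outside $D$, and sends each point of $D$ to the other point of its pair. Put $D'=Df=K\setminus D$.

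\medskip\noindent\emph{Step 3: only two translates split a pair.}
The subgraph induced on $D$ is connected. Indeed, a clique meets at most one of its components. So the restriction of $\psi$ to a component, extended by zero, is a non-zero element of $W_D$. It is therefore a multiple of $\psi$, whose support is all of $D$.

There is no edge between $D$ and $D'$. For suppose that $x\in D$ is adjacent to $y\in D'$. Then $x$ and $y$ lie in different sets $K_\pm$, so $xf$ and $y$ lie in the same one. But $xf$ is adjacent to $yf=y$, a contradiction.

Fix a pair $\{a,a'\}$ with $a\in D$. By $(**)$, a translate of $D$ containing exactly one of $a,a'$ is a connected subset of $K$ of size $d$. So it is $D$ or $D'$. By Lemma~\ref{l:sep}, some translate contains $a'$ but not $a$. Hence $D'$ is a translate of $D$.

\medskip\noindent\emph{Step 4: a common boundary.}
For $E\subseteq\Omega$, let $\partial E$ be the set of vertices outside $E$ with a neighbour in $E$. A vertex of $\partial D$ lies outside $K$ by Step~3. It is fixed by $f$, and so lies in $\partial D'$. Since $D'$ is a translate of $D$, the two boundaries have equal size. Thus $\partial D=\partial D'$.

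Call a vertex \emph{covered} if it lies in a translate $E$ of $D$ with $\partial E=\partial D$. Let $\Delta$ be the graph whose edges are the $G$-images of $\{a,a'\}$. Suppose that $x$ is covered by $E$, and that $\{x,y\}=\{a,a'\}g$ is an edge of $\Delta$. If $y\in E$, then $y$ is covered. Otherwise, by Step~3, $E$ is one of $Dg$ and $D'g$, and $y$ lies in the other. These two sets have the same boundary, so again $y$ is covered.

The points of $D$ are covered, and $\Delta$ is connected by primitivity. So every vertex is covered. But a covered vertex does not lie in $\partial D$, and $\partial D$ is non-empty because $\Gamma$ is connected. This contradiction completes the proof.
\end{pf}

\paragraph{Proof of Theorem~\ref{t:five}}
Lemma~\ref{l:cube} and Proposition~\ref{p:two} give $d\le2^{d-3}$, which is false for $1\le d\le5$. \hfill$\Box$

\section{Primitive groups with large subdegrees}\label{s:sub}

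Two points identified by $f$ have nearly equal neighbourhoods. Spiga and Verret \cite{sv} studied this situation. They showed that, apart from a case arising from symmetric designs, two neighbourhoods which each have $\kappa$ points outside the other force a subdegree of at most $\kappa^2+\kappa$. They also noted a linear bound under an extra hypothesis.

We obtain a linear bound in all cases by combining their count with a theorem of Watkins \cite{watkins}: the vertex connectivity of a connected graph which is both vertex-transitive and edge-transitive equals its valency.

\paragraph{Proof of Theorem~\ref{t:sub}}
Let $k$ be the valency of $\Gamma$, and write $N(x)$ for the neighbourhood of $x$. Choose distinct $a,b$ with $af=bf$. Then $N(a)\cup N(b)$ lies in the inverse image of $N(af)$. Since $af\notin N(af)$, this inverse image has at most $k+d-1$ points. So $|N(a)\setminus N(b)|\le d-1$.

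Put $A(x)=N(x)$ if $k\le n/2$, and $A(x)=\Omega\setminus N(x)$ otherwise. These sets have a common size $\ell$, with $k_0\le\ell\le n/2$. The function
\[\nu(x,y)=|A(x)\setminus A(y)|=|N(x)\setminus N(y)|\]
is symmetric and $G$-invariant, and satisfies the triangle inequality.

Let $\Delta$ be the graph whose edges are the $G$-images of $\{a,b\}$. It is connected, with valency at least $k_0$, and $\nu\le d-1$ on its edges. Partition $\Omega$ into layers by distance from $a$ in $\Delta$. Every layer other than $\{a\}$ and the last is a vertex cut, and so has at least $k_0$ vertices by Watkins' theorem. List the vertices as $y_0=a,y_1,\dots,y_{n-1}$ in order of distance. Then $y_i$ has distance at most $\lceil i/k_0\rceil$ from $a$, so $\nu(a,y_i)\le(d-1)\lceil i/k_0\rceil$. Double counting gives
\[\ell^2=\sum_{y\in\Omega}|A(a)\cap A(y)|\ \ge\sum_{i=0}^{2\ell-1}\bigl(\ell-\nu(a,y_i)\bigr)\ \ge\ 2\ell^2-(d-1)\sigma,\]
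where $\sigma=\sum_{i=1}^{2\ell-1}\lceil i/k_0\rceil$.

Put $s=2\ell/k_0\ge2$. Then
\[\sigma<\sum_{i=1}^{2\ell}\lceil i/k_0\rceil=k_0\sum_{j\ge0}\max(s-j,0).\]
For $s\le3$ the last sum is $3s-3$. For $s\ge3$ it is at most $(s+\frac12)^2/2$, by convexity. In both cases it is at most $3s^2/4$. Hence $\sigma<3\ell^2/k_0$, and $d-1\ge\ell^2/\sigma>k_0/3$. \hfill$\Box$

\begin{cor}\label{c:sub}
Let $G$ be primitive of degree $n$, with a witness of rank $n-d$.
\begin{enumerate}
\item[(a)] If $G$ has permutation rank $t$, then $d>(n^{1/(t-1)}+2)/3$.
\item[(b)] The order of a point stabiliser in $G$ is bounded by a function of $d$.
\end{enumerate}
\end{cor}

\begin{pf}
An orbital digraph of valency $k_0$ is strongly connected, with diameter at most $t-1$. So $n\le1+k_0+\dots+k_0^{t-1}\le(k_0+1)^{t-1}$, which gives (a).

For (b), we have $k_0<3(d-1)$. Sims' conjecture, proved in \cite{cpss} using the classification of finite simple groups, states that the order of a point stabiliser in a primitive group is bounded in terms of any non-trivial subdegree.
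\end{pf}

\section{Problems}

The main question left open is the conjecture of \cite{abcrs} on ranks above $n/2$. None of our witnesses has rank above $n/3$, which suggests a sharper form of it.

\begin{prob}
Can a primitive group of degree $n$ have a witness of rank greater than $n/3$?
\end{prob}

Theorem~\ref{t:five} is sharp because of a single small degree, and we do not know that the defect of a witness must grow with $n$. Corollary~\ref{c:sub} reduces this question to groups with bounded point stabilisers.

\begin{prob}
Show that, for each $d$, only finitely many primitive groups have a witness of rank $n-d$, where $n$ is the degree.
\end{prob}

The constant $1/36$ is exact for the graphs $\Gamma_m$, but we do not claim that it is optimal for primitive groups. Also, all the groups in Section~\ref{s:many} preserve a product structure, and so are not basic.

\begin{prob}
Find the upper limit, as $n\to\infty$, of the proportion of ranks which are non-synchronizing for a primitive group of degree $n$. Is it zero for basic groups?
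\end{prob}

\end{document}
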